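\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SXhat}{\operatorname{Stab}(X)^{\wedge}}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\begin{document}

\title[The spectrum of crossed products by proper actions]
{The spectrum of crossed products by proper actions: an elementary proof}
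\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Echterhoff and Emerson which
describes the spectrum of $C_0(X)\rtimes G$, as a topological space, for a
proper action of a locally compact group with Palais's slice property.
Induction from the stabilizers is shown to be continuous by one
$L^2$-estimate, and to be open by evaluating it on one explicit function in
$C_c(G\times X)$. Both steps rest on Schur's lemma. No countability or
unimodularity assumptions are made.
\end{abstract}

\maketitle

\section{Introduction}

Already for a finite group $G$ acting on a space $X$, the spectrum of the
crossed product $C_0(X)\rtimes G$ records more than the orbit space. Over
each orbit lie the irreducible representations of a stabilizer, and where the
stabilizer jumps, a family of representations may have several limits. The
same picture holds for every proper action of a locally compact group. As a
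set, the spectrum is the space of $G$-orbits of pairs $(x,\sigma)$ with
$x\in X$ and $\sigma\in\widehat{G}_x$, the pair $(x,\sigma)$ corresponding to
an induced representation $\pi_x^\sigma$. This much is classical. To find the
ideals of the crossed product, however, one has to know the open sets.

These were determined by Siegfried Echterhoff and Heath Emerson in
\cite[Theorem 4.6]{EE} for actions with Palais's slice property, which
include all proper actions of discrete groups and of Lie groups. Their answer
is that the representations near $\pi_x^\sigma$ are the $\pi_y^\tau$ for which
$y$ is near $x$, $G_y\subseteq G_x$, and $\tau$ occurs in $\sigma|_{G_y}$. To
prove this they realize the crossed product as a continuous bundle of
C*-algebras over $G\backslash X$ and decompose the fibres by the Peter-Weyl
theorem. A Morita equivalence and induction in stages reduce the problem to
a fixed point of a compact group. That case is settled by means of Fell's
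topology on reducible representations, Frobenius reciprocity, and a
convergent subnet of finite rank projections.

The theorem is related to earlier work of Baggett \cite{Bag} on semi-direct
products, and it has been extended in several directions. Katharina Neumann
\cite{Neu} treated arbitrary proper actions, using Fell's topology on
subgroup representations. We rely on the account of her result given by
Archbold and an Huef in \cite[\S 3]{AaH}, where convergence of induced
representations for second countable compact transformation groups is also
obtained from a trace formula. Echterhoff and Williams \cite{EW} adapted the
bundle method to continuous-trace coefficients. Christensen and Neshveyev
\cite{CN} recovered the case of discrete groups from a general theory for
\'etale groupoids.

Our purpose is to give a direct proof of the theorem of \cite{EE}, under its
original hypotheses, which needs none of these tools. We do not reprove the
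extensions just mentioned. The vectors of $\pi_x^\sigma$ are functions $\xi$
on $G$ with values in the space of $\sigma$. If $T$ intertwines
$\sigma|_{G_y}$ with $\tau$, then $T\circ\xi$ is a vector of $\pi_y^\tau$, and
we use this observation twice. First, $\xi\mapsto T\circ\xi$ is a multiple of
an isometry, and it nearly intertwines the two induced representations when
$y$ is near $x$. This gives continuity. Second, there is an explicit function
$a\in C_c(G\times X)$ with $\pi_x^\sigma(a)\neq0$ such that, for $y$ in a
slice at $x$, the range of $\pi_y^\tau(a)$ consists of vectors $T\circ\xi$.
If there is no non-zero intertwiner, then $\pi_y^\tau(a)=0$. This gives
openness. Beyond the basic facts on proper actions and crossed products, the
only theorem we quote is Mackey's imprimitivity theorem, and it serves only
to identify the spectrum as a set.

The ingredients have well-known antecedents. Proving continuity of induction
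by computing with compactly supported vectors goes back to Glimm \cite{Glimm}
and Fell \cite{Fell}. Approximate Hilbert-Schmidt intertwiners are the main
tool of \cite{CN}, which is the closest to our argument in this respect. Our
function $a$ is the usual $C_0(X)\rtimes G$-valued inner product of a section
of an equivariant vector bundle with itself, the bundle being induced from
$\sigma$ over a slice. Such inner products are familiar from imprimitivity
theory \cite{Green}, and they appear in \cite[\S 5]{EE} in connection with
K-theory. What we add is the observation that two computations with these
objects prove the whole theorem.

We fix notation in \S\ref{sec-prel} and derive the classical bijection in
\S\ref{sec-mrg}. The theorem is stated and proved in \S\ref{sec-top}.
Throughout, $G$ and $X$ are locally compact Hausdorff, representations of
groups are unitary, representations of C*-algebras are non-degenerate, and
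inner products are linear in the first variable.

\section{Preliminaries on proper actions and crossed products}\label{sec-prel}

Let $X$ be a \emph{proper} $G$-space, so that $(g,x)\mapsto(gx,x)$ is a
proper map $G\times X\to X\times X$. Then the stabilizers $G_x$ are compact,
each orbit $Gx$ is closed and canonically homeomorphic to $G/G_x$, and
$G\backslash X$ is locally compact Hausdorff (see \cite[\S 1]{Pal}).

\begin{definition}
A \emph{slice} at $x\in X$ is a $G_x$-invariant set $Y\subseteq X$ containing
$x$ such that $GY$ is open in $X$ and
$$G\times_{G_x}Y\to GY;\quad [t,y]\mapsto ty$$
is a homeomorphism. Here $G\times_{G_x}Y$ is the quotient of $G\times Y$ by
$(t,y)\sim(tk,k^{-1}y)$, $k\in G_x$. The action has \emph{Palais's slice
property} (SP) if there is a slice at every point.
\end{definition}

This is the property (SP) of \cite[Definition 1.7]{EE}. It always holds if
$G$ is a Lie group \cite[Proposition 2.3.1]{Pal}. A slice $Y$ at $x$ is the
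fibre over $eG_x$ of the continuous $G$-map $GY\to G/G_x$; $ty\mapsto tG_x$.
Hence $Y$ is locally compact, and $G_y\subseteq G_x$ for all $y\in Y$.

We fix a left Haar measure on $G$ and write $|C|$ for the measure of a
compact set $C$. The modular function $\Delta$ is trivial on compact
subgroups, and
\begin{equation}\label{eq-haar}
\int_G F(g^{-1}t)\Delta(g^{-1}t)\,dg=\int_G F(s)\,ds
\qquad(F\in C_c(G),\ t\in G).
\end{equation}

We write $A=C_0(X)\rtimes G$ and refer to \cite[Chapter 2]{Wil} for its
construction. It contains $C_c(G\times X)$ as a dense subspace. Its
representations correspond to the covariant representations $(P,U)$ of
$(C_0(X),G)$ via
$$(P\times U)(a)=\int_G P(a(g,\cdot))U_g\,dg\qquad(a\in C_c(G\times X)),$$
and this correspondence respects equivalence and irreducibility. The spectrum
$\widehat A$ carries the Jacobson topology, whose open sets are the unions of
sets of the form
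$$D(a):=\{\pi\in\widehat A:\pi(a)\neq0\},\qquad a\in A.$$

\section{The Mackey-Rieffel-Green bijection}\label{sec-mrg}

Let $K$ be a compact subgroup of $G$, and let $\sigma\in\widehat K$ act on the
space $E_\sigma$ of finite dimension $d_\sigma$. Put
$$\HH_\sigma:=\{\xi\in L^2(G,E_\sigma):
\xi(\cdot\,k)=\sigma(k)^{-1}\xi(\cdot)\text{ for all }k\in K\}.$$
The orthogonal projection $\xi\mapsto\int_K\sigma(k)\xi(\cdot\,k)\,dk$ onto
$\HH_\sigma$ preserves $C_c(G,E_\sigma)$, so
$\HH_\sigma^c:=\HH_\sigma\cap C_c(G,E_\sigma)$ is dense in $\HH_\sigma$.
Letting $C_0(G/K)$ act by multiplication and $G$ by left translation, we get
a covariant representation of $(C_0(G/K),G)$ on $\HH_\sigma$. Mackey's
imprimitivity theorem (\cite{Mac, Blatt}, see
\cite[\S\S 6.4--6.5]{Fol}) says that \emph{this construction gives a
bijection from $\widehat K$ onto the set of equivalence classes of
irreducible covariant representations of $(C_0(G/K),G)$}.

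Following \cite{EE}, we consider the $G$-set
$$\SXhat:=\{(x,\sigma):x\in X,\ \sigma\in\widehat G_x\},\qquad
g(x,\sigma):=(gx,g\sigma),$$
where $(g\sigma)(h)=\sigma(g^{-1}hg)$. For $(x,\sigma)\in\SXhat$ we take
$K=G_x$ above and compose with the surjection
$C_0(X)\to C_0(Gx)\cong C_0(G/G_x)$. The result is an irreducible
representation $\pi_x^\sigma$ of $A$ on $\HH_\sigma$, given by
\begin{equation}\label{eq-ind}
\big(\pi_x^\sigma(a)\xi\big)(t)=\int_G a(g,tx)\,\xi(g^{-1}t)\,dg
\qquad(a\in C_c(G\times X),\ \xi\in\HH_\sigma^c).
\end{equation}
Note that this function again lies in $\HH_\sigma^c$. The next statement is
well known, and we include the standard argument.

\begin{proposition}\label{prop-mrg}
Let $X$ be a proper $G$-space. Then the map
$$\Ind:\SXhat\to\widehat A;\quad(x,\sigma)\mapsto\pi_x^\sigma$$
is surjective, and its fibres are the $G$-orbits.
\end{proposition}

\begin{proof}
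Let $P\times U$ be irreducible and extend $P$ to $C_b(X)=M(C_0(X))$. For
$f\in C_0(G\backslash X)$ the operator $P(f)$ commutes with $P$ and $U$, so it
is a scalar. Every $h\in C_c(X)$ satisfies $h=fh$ for some such $f$. Thus the
scalars do not all vanish, and there is an orbit $Gx$ with $P(f)=f(Gx)1$ for
all $f$. If $h\in C_c(X\smallsetminus Gx)$, we can arrange that $f(Gx)=0$,
whence $P(h)=0$. So $P$ factors through $C_0(Gx)$, and the imprimitivity
theorem shows that $P\times U\cong\pi_x^\sigma$ for a unique
$\sigma\in\widehat G_x$.

The unitary $\xi\mapsto\Delta(g)^{1/2}\xi(\cdot\,g)$ intertwines
$\pi_x^\sigma$ with $\pi_{gx}^{g\sigma}$. Conversely, let
$\pi_x^\sigma\cong\pi_y^\tau$. Comparing the actions of $C_0(G\backslash X)$
gives $y=gx$ for some $g\in G$. Then $\pi_y^{g\sigma}\cong\pi_y^\tau$, and
$\tau=g\sigma$ by uniqueness.
\end{proof}

\section{The topology on the spectrum of $C_0(X)\rtimes G$}\label{sec-top}

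We write $(y,\tau)\preceq(x,\sigma)$ if $G_y\subseteq G_x$ and $\tau$ is a
subrepresentation of $\sigma|_{G_y}$. By complete reducibility, the second
condition means that the space $\Hom_{G_y}(E_\sigma,E_\tau)$ of intertwiners
is non-zero. The relation $\preceq$ is reflexive, transitive and
$G$-invariant. For $V\subseteq X$ let
$$N(x,\sigma,V):=\{(y,\tau)\in\SXhat:y\in V,\ (y,\tau)\preceq(x,\sigma)\}.$$

\begin{definition}\label{def-top}
A set $\Omega\subseteq\SXhat$ is \emph{open} if for each
$(x,\sigma)\in\Omega$ there are open neighborhoods $W$ of $e$ in $G$ and $V$
of $x$ in $X$ such that $W\cdot N(x,\sigma,V)\subseteq\Omega$.
\end{definition}

This is a topology, since $W\cdot N(x,\sigma,V)$ shrinks with $W$ and $V$.
The sets $W\cdot N(x,\sigma,V)$ are themselves open: for $g\in W$ and
$(y,\tau)\in N(x,\sigma,V)$ we have
$$(Wg^{-1})\cdot N(gy,g\tau,gV)=W\cdot N(y,\tau,V)\subseteq
W\cdot N(x,\sigma,V).$$
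They therefore form a neighborhood base at $(x,\sigma)$. They are exactly the
basic neighborhoods of \cite[Definition 4.2]{EE}, so our topology is the one
considered there.

\begin{theorem}[Echterhoff-Emerson]\label{thm-top}
Let $X$ be a proper $G$-space with property \textup{(SP)}, and give
$G\backslash\SXhat$ the quotient topology. Then
$$G\backslash\SXhat\to(C_0(X)\rtimes G)^{\wedge};\quad
[(x,\sigma)]\mapsto\pi_x^\sigma$$
is a homeomorphism.
\end{theorem}

We prepare the proof with a form of Schur's orthogonality relations. For
$\xi\in\HH_\sigma^c$ and $\zeta\in\HH_\tau^c$ define a linear map
$$[\zeta,\xi]:E_\sigma\to E_\tau;\quad
[\zeta,\xi]v:=\int_G\langle v,\xi(s)\rangle\,\zeta(s)\,ds.$$

\begin{lemma}\label{lem-schur}
Let $(x,\sigma),(y,\tau)\in\SXhat$ with $G_y\subseteq G_x$, and let
$\xi\in\HH_\sigma^c$, $\zeta\in\HH_\tau^c$. Then
\begin{enumerate}
\item $[\zeta,\xi]\in\Hom_{G_y}(E_\sigma,E_\tau)$;
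\item $[\xi,\xi]=d_\sigma^{-1}\|\xi\|^2\,1_{E_\sigma}$;
\item for $T\in\Hom_{G_y}(E_\sigma,E_\tau)$ the function $T\xi:=T\circ\xi$
lies in $\HH_\tau^c$, and
$\|T\xi\|^2=d_\sigma^{-1}\trace(TT^*)\|\xi\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in G_y$ we have $\Delta(h)=1$, so
$$[\zeta,\xi]\sigma(h)v=\int_G\langle v,\xi(sh)\rangle\zeta(s)\,ds
=\int_G\langle v,\xi(s)\rangle\zeta(sh^{-1})\,ds=\tau(h)[\zeta,\xi]v.$$
This is (i). Applied with $(y,\tau)=(x,\sigma)$, it shows that $[\xi,\xi]$ is
a scalar, by Schur's lemma. Its trace is $\|\xi\|^2$, which gives (ii). In
(iii) it is clear that $T\xi\in\HH_\tau^c$, and the formula follows from (ii)
because $\|T\xi\|^2=\trace[T\xi,T\xi]=\trace(T[\xi,\xi]T^*)$.
\end{proof}

The first of the following two propositions gives continuity of induction.
It does not use slices.

\begin{proposition}\label{prop-cont}
Let $X$ be a proper $G$-space and let $\mathcal O\subseteq\widehat A$ be an
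open set containing $\pi_x^\sigma$. Then
$\Ind(N(x,\sigma,V))\subseteq\mathcal O$ for some open neighborhood $V$
of $x$.
\end{proposition}

\begin{proof}
Choose $b\in A$ with $D(b)\subseteq\mathcal O$ and $\|\pi_x^\sigma(b)\|=2$,
and then $a\in C_c(G\times X)$ with $\|a-b\|<1$. Every $\pi\in\widehat A$ with
$\|\pi(a)\|>1$ lies in $D(b)\subseteq\mathcal O$. Since
$\|\pi_x^\sigma(a)\|>1$, there is a unit vector $\xi\in\HH_\sigma^c$ such that
$\eta:=\pi_x^\sigma(a)\xi$ has norm greater than $1$. Let $C\subseteq G$ be a
compact set such that $a$ vanishes outside $C\times X$, and put
$$\delta(y):=\max\{|a(g,gsy)-a(g,gsx)|:g\in C,\ s\in\supp\xi\}.$$
By compactness $\delta$ is continuous on $X$, and $\delta(x)=0$. Hence
$$V:=\{y\in X:|C|\,\delta(y)<\|\eta\|-1\}$$
is an open neighborhood of $x$.

Let $(y,\tau)\in N(x,\sigma,V)$ and choose
$T\in\Hom_{G_y}(E_\sigma,E_\tau)$ with $\trace(TT^*)=d_\sigma$. By Lemma
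\ref{lem-schur}(iii) we have $\|T\xi\|=1$ and $\|T\eta\|=\|\eta\|$. Formula
\eqref{eq-ind} gives
\begin{equation}\label{eq-difference}
\big(\pi_y^\tau(a)T\xi-T\eta\big)(t)
=\int_C\big(a(g,ty)-a(g,tx)\big)\,T\xi(g^{-1}t)\,dg.
\end{equation}
The integrand vanishes unless $t=gs$ with $s\in\supp\xi$. So the right hand
side has length at most $\delta(y)\int_C\|T\xi(g^{-1}t)\|\,dg$, and by
Minkowski's inequality its $L^2$-norm is at most $|C|\,\delta(y)$. Therefore
$$\|\pi_y^\tau(a)\|\geq\|\pi_y^\tau(a)T\xi\|\geq\|\eta\|-|C|\,\delta(y)>1,$$
and $\pi_y^\tau\in\mathcal O$.
\end{proof}

The second proposition gives openness.

\begin{proposition}\label{prop-open}
Let $X$ be a proper $G$-space, let $(x,\sigma)\in\SXhat$, and let $Y$ be a
slice at $x$. For every open neighborhood $V$ of $x$ there is
$a\in C_c(G\times X)$ with
$$\pi_x^\sigma\in D(a)\subseteq\Ind(N(x,\sigma,V\cap Y)).$$
\end{proposition}

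\begin{proof}
Choose a non-negative $f\in C_c(Y)$ with $f(x)=1$ which vanishes outside
$V\cap Y$. Replacing $f(y)$ by $\min_{k\in G_x}f(ky)$, we may assume that $f$
is $G_x$-invariant. Take any unit vector $\xi\in\HH_\sigma^c$, with support
$S$, and define
\begin{equation}\label{eq-test}
a(g,ty):=f(y)\,\Delta(g^{-1}t)\,\langle\xi(t),\xi(g^{-1}t)\rangle
\qquad(g,t\in G,\ y\in Y).
\end{equation}
The right hand side is continuous in $(g,t,y)$, and it is unchanged if
$(t,y)$ is replaced by $(tk,k^{-1}y)$ with $k\in G_x$. As the quotient map
$G\times Y\to GY$ is open, $a$ is a well-defined continuous function on the
open set $G\times GY$. It vanishes outside the compact subset
$SS^{-1}\times(S\cdot\supp f)$, so it extends by zero to an element of
$C_c(G\times X)$.

Let $y\in Y$, $\tau\in\widehat G_y$ and $\zeta\in\HH_\tau^c$. Inserting
\eqref{eq-test} into \eqref{eq-ind} and using \eqref{eq-haar}, we obtain
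\begin{equation}\label{eq-range}
\big(\pi_y^\tau(a)\zeta\big)(t)
=f(y)\int_G\langle\xi(t),\xi(s)\rangle\,\zeta(s)\,ds
=f(y)\,[\zeta,\xi]\,\xi(t).
\end{equation}
In particular $\pi_x^\sigma(a)\xi=d_\sigma^{-1}\xi$ by Lemma
\ref{lem-schur}(ii), so $\pi_x^\sigma\in D(a)$.

Now let $\pi\in D(a)$, and write $\pi=\pi_y^\tau$ by Proposition
\ref{prop-mrg}. Since $a$ vanishes outside $G\times GY$, formula
\eqref{eq-ind} forces $y\in GY$. Moving $(y,\tau)$ within its orbit, we may
assume that $y\in Y$, so that $G_y\subseteq G_x$. Then \eqref{eq-range} shows
that $f(y)\neq0$ and that $[\zeta,\xi]\neq0$ for some $\zeta$. Hence
$y\in V\cap Y$, and $(y,\tau)\preceq(x,\sigma)$ by Lemma \ref{lem-schur}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-top}]
The map is bijective by Proposition \ref{prop-mrg}. It remains to show that
a set $\mathcal O\subseteq\widehat A$ is open if and only if the
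$G$-invariant set $\Omega:=\Ind^{-1}(\mathcal O)$ is open.

Suppose that $\mathcal O$ is open and $(x,\sigma)\in\Omega$. Proposition
\ref{prop-cont} provides an open neighborhood $V$ of $x$ with
$G\cdot N(x,\sigma,V)\subseteq\Omega$. So $\Omega$ is open.

Suppose that $\Omega$ is open and $\pi_x^\sigma\in\mathcal O$. Then
$N(x,\sigma,V)\subseteq\Omega$ for some open neighborhood $V$ of $x$. By (SP)
there is a slice at $x$, and Proposition \ref{prop-open} provides $a\in A$
with $\pi_x^\sigma\in D(a)\subseteq\mathcal O$. So $\mathcal O$ is open.
\end{proof}

\begin{remark}\label{rem-slice}
The two propositions show that for any one slice $Y$ at $x$ the sets
$$\{\pi_y^\tau:y\in V\cap Y,\ \tau\text{ occurs in }\sigma|_{G_y}\},$$
where $V$ runs through the open neighborhoods of $x$, form a neighborhood
base at $\pi_x^\sigma$. For this no slices are needed at other points of $X$.
\end{remark}

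\begin{example}
Let $G=\SO(3)$ act on $X=\RR^3$ by rotations, so that $A$ is the group
C*-algebra of the motion group $\RR^3\rtimes\SO(3)$. Over the origin lie the
representations $\sigma_l$ of $G$ of dimension $2l+1$, $l\geq0$. Over the
orbit of $(0,0,r)$, $r>0$, lie the characters of $\SO(2)$, indexed by
$m\in\ZZ$. The open ray through $(0,0,1)$ is a slice at each of its points, so
by Remark \ref{rem-slice} this part of the spectrum is the open subset
$(0,\infty)\times\ZZ$ with the product topology. At the origin $X$ itself is a
slice, and the sets
$$\{\sigma_l\}\cup\big((0,\varepsilon)\times\{-l,\dots,l\}\big),
\qquad\varepsilon>0,$$
form a neighborhood base at $\sigma_l$ (compare \cite{Bag}). If we take
$\xi(t)=\sigma_l(t)^{-1}v$, the function \eqref{eq-test} which detects such a
neighborhood is $a(g,y)=f(y)\langle v,\sigma_l(g)v\rangle$, a radial bump
function times a matrix coefficient.
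\end{example}

\end{document}
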